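\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ul}{\underline}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\title{Ladder diagrams for $(D_n,A_{n-2})$ Kazhdan--Lusztig polynomials\\ and the monomial pairs of type $ADE$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a closed diagrammatic formula for the parabolic Kazhdan--Lusztig polynomials of type $D_n$ when the parabolic subgroup is obtained by deleting two end nodes of the Dynkin diagram. All nonzero polynomials are monomials, and the formula holds for the $p$-canonical basis in every characteristic. We then determine all parabolic subgroups of simply laced Weyl groups with monomial polynomials, or equivalently with multiplicity free parabolic Verma modules in the principal block.
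\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The composition factors of parabolic Verma modules are counted by the antispherical Kazhdan--Lusztig polynomials $n_{x,y}$. These are defined recursively, and closed formulas are rare. For the pair $(D_n,A_{n-1})$, Lejczyk and Stroppel \cite{LS} attach a decorated cup diagram to $y$ and show that $n_{x,y}$ is a power of $q$ if $x$ orients this diagram, and zero otherwise. We ask for which parabolic subgroups a rule of this kind can exist. The article contains
\begin{itemize}
\item a diagram calculus and closed formulas in the case $(D_n,A_{n-2})$,
\item the resulting dimensions of homomorphism spaces between projectives, and independence of the characteristic,
\item the complete list of simply laced pairs with monomial polynomials.
\end{itemize}

Let $W$ be of type $D_n$, and let $J$ be obtained from the set $S$ of simple reflections by deleting any two of the three end nodes. We encode the cosets $W_J\backslash W$ as words in the letters $+$ and $-$ with one additional special letter. To such a word $y$ we attach a diagram $D(y)$, consisting of a decorated cup diagram, one \emph{core} and at most two \emph{ladders}. An orientation of $D(y)$ is a labelling of its edges subject to local rules, and it has a degree.

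\begin{thmA}
A word $x$ is the top of at most one orientation of $D(y)$, and
\[
n_{x,y}=\begin{cases}q^{d}&\text{if $x$ is the top of an orientation of degree $d$,}\\ 0&\text{if $x$ is the top of no orientation.}\end{cases}
\]
The same formula gives the antispherical $p$-Kazhdan--Lusztig polynomials for every prime $p$.
\end{thmA}

The formula of \cite{LS} is the case in which the special letter is the largest one and stands at the end of $y$. We use that case as our starting point. Call a pair $(W,J)$ \emph{monomial} if every $n_{x,y}$ is zero or a power of $q$. Our second result shows that Theorem A supplies all the monomial pairs that were missing in type $D$.

\begin{thmB}
Let $W$ be an irreducible Weyl group of type $A$, $D$ or $E$, and let $J\subsetneq S$. Then $(W,J)$ is monomial if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $W_J$ is the stabilizer of a minuscule weight (the Hermitian symmetric case);
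\item[(b)] $W_J$ is the stabilizer of the highest root (the quasi-minuscule case);
\item[(c)] $W=S_{a+b+c}$ and $W_J=S_a\times S_b\times S_c$ with $\min(a,b,c)=1$;
\item[(d)] $W$ has type $D_n$ and $S\setminus J$ consists of two end nodes.
\end{enumerate}
For every other pair, some $n_{x,y}$ equals $q+q^3$.
\end{thmB}

Case (a) is classical \cite{BC86,Boe}. Cup diagrams for $(D_n,A_{n-1})$ were found independently in \cite{CV} and \cite{LS}. They were extended to all Hermitian symmetric pairs in \cite{BDFHN}, where the polynomials are also independent of the characteristic \cite{BDHN}; see \cite{Mills} for recent work on these Hecke categories. Case (b) is treated by Brenti, Mongelli and Sentinelli \cite{BMS}. Case (c) with $b=1$ is due to Brenti, Incitti and Marietti \cite{BIM}, whose formula uses Dyck superpartitions. We obtain all of (c) from Theorem A by restriction.

Multiplicity free parabolic Verma modules were studied systematically by Boe and Collingwood \cite{BC90}. To our knowledge their work concerns maximal parabolic subalgebras, and we claim no novelty for Theorem B when $J$ is maximal. The new points are Theorem A and the classification for arbitrary $J$. We do not classify the monomial pairs in types $B$, $C$ and $F_4$.

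Our tripods and rungs are pieces of Kuperberg's $\mathfrak{sl}_3$ webs \cite{Kup}, evaluated by state sums as in \cite{KK}. The degree of a rung is Deodhar's defect \cite{Deo}. General webs do not give the Kazhdan--Lusztig basis \cite{KK}, and the coefficients of that basis can be very large \cite{GLTV}.

\section{Preliminaries}
Let $W$ be a simply laced Weyl group with simple roots $\alpha_s$, $s\in S$, of square length $2$. We use the normalization of \cite{Soe}, so the Hecke algebra over $\Z[q,q^{-1}]$ is generated by the elements $C_s=H_s+q$. Choose a dominant weight $\lambda$ with stabilizer $W_J$ and identify $W_J\backslash W$ with the orbit $\lambda W$. The antispherical module $\N$ has this orbit as a basis, and
\[
xC_s=\begin{cases}xs+qx&\text{if }(x,\alpha_s)>0,\\ xs+q^{-1}x&\text{if }(x,\alpha_s)<0,\\ 0&\text{if }(x,\alpha_s)=0.\end{cases}
\]
The bar involution of $\N$ fixes $\lambda$, inverts $q$ and commutes with every $C_s$. Its fixed points are called \emph{self-dual}. The Kazhdan--Lusztig basis element $\ul y=\sum_x n_{x,y}\,x$ is the unique self-dual element of $y+\sum_{x\ne y}q\Z[q]\,x$.

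The $n_{x,y}$ have nonnegative coefficients. The value $n_{x,y}(1)$ is the multiplicity $[\Delta(x):L(y)]$ in the principal block $\mathcal O^{\mathfrak p}_0$ of the parabolic category attached to $J$ \cite{CC}. Thus $(W,J)$ is monomial exactly when all parabolic Verma modules in this block are multiplicity free. We need the following standard fact.

\begin{lem}[Restriction]\label{res}
Let $I\subset S$, let $O\subset\lambda W$ be a $W_I$-orbit, and let $z\in O$ be its element of minimal length. The $n_{x,y}$ with $x,y\in O$ are the antispherical polynomials of $W_I$ with respect to the stabilizer of $z$ in $W_I$.
\end{lem}
\begin{proof}
Let $\N'$ be the span of the $W_I$-orbits containing an element shorter than $z$, and let $\N''$ be the span of $\N'$ and $O$. Over the Hecke algebra of $W_I$, the first is generated by the elements shorter than $z$, and the second by these and $z$. As $\overline x-x$ involves only elements shorter than $x$, both are stable under the involution, and $z$ is self-dual modulo $\N'$. Hence $\N''/\N'$ is the antispherical module for $W_I$ with its involution. Since $\N''$ is stable and spanned by standard basis elements, it contains $\ul y$ for $y\in O$. The image of $\ul y$ in the quotient has the defining properties of a Kazhdan--Lusztig basis element.
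\end{proof}

In type $D_n$ we take $\alpha_0=e_1+e_2$ and $\alpha_i=e_{i+1}-e_i$ for $1\le i<n$, and write weights as words $x_1\cdots x_n$. We work in the sum of the modules for all orbits, and $\otimes$ denotes concatenation. For letters $a>b$ put $c_{ab}=ab+q\,ba$. For $i\geq1$, the element $C_i$ acts on positions $i,i+1$ by
\[
ba\mapsto c_{ab},\qquad ab\mapsto q^{-1}c_{ab},\qquad aa\mapsto0.
\]
Let $\tau$ change the sign of the first letter. Then $C_0=\tau C_1\tau$, and $\tau$ commutes with the involution, so $\ul{y\tau}=\ul y\,\tau$.

The letters ${+}=1$ and ${-}=-1$ are \emph{ordinary}. The letters $0$, ${\oplus}=2$ and ${\ominus}=-2$ are \emph{special}. The words with exactly one special letter form three orbits, those of
\[
0{+}^{n-1},\qquad {+}^{n-1}{\oplus},\qquad {-}{+}^{n-2}{\oplus}.
\]
They correspond to $S\setminus J=\{s_0,s_1\}$, $\{s_0,s_{n-1}\}$ and $\{s_1,s_{n-1}\}$. We also allow $D_3=A_3$.

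From now on $u$ and $v$ denote ordinary words. The \emph{cup diagram} $C(u)$ is built as follows. Repeatedly join a neighbouring pair ${+}{-}$ by a cup, ignoring letters already joined. Join the remaining minus signs in consecutive pairs, from the left, by dotted cups. Attach rays to the other letters, with a dot in the case of a minus. An \emph{orientation} of $C(u)$ is a word obtained from $u$ by \emph{reversing} some cups, that is, by changing the signs at both of their ends. Its degree is the number of reversed cups.

\begin{prop}[{\cite[\S2.2 and \S4.2]{LS}}]\label{LS}
The element $\ul u$ is the sum of $q^{\deg x}x$ over the orientations $x$ of $C(u)$. If $u$ has $r$ letters, then $\ul u=({+}^r)h$ for a product $h$ of factors $\tau,C_1,\dots,C_{r-1}$.
\end{prop}

This is stated in \cite{LS} for $r\ge4$ and an even number of minus signs. The other cases follow by applying $\tau$, or by appending plus signs and using Lemma \ref{res}.

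Write $c=c_{+-}$. Then $\ul{u{+}{-}v}$ arises from $\ul{uv}$ by inserting $c$. This small cup slides past any ordinary letter $a$:
\begin{equation}\label{slide}
(c\otimes a)C_2=a\otimes c,\qquad (a\otimes c)C_1=c\otimes a.
\end{equation}

\begin{lem}\label{cap}
If $u_j\le u_{j+1}$, then every nonzero coefficient of $\ul u\,C_jC_{j+1}\cdots C_l$, and of $\ul u\,C_jC_{j-1}\cdots C_l$, has the form $q^d$ with $d\ge0$. Here $j,l\geq1$.
\end{lem}
\begin{proof}
An orientation $x$ contributes to $\ul uC_j$ only if $x_j\neq x_{j+1}$. These two letters are then replaced by $c$, with coefficient $q^{\deg x}$ or $q^{\deg x-1}$. The second case occurs for $x_jx_{j+1}={+}{-}$, which forces $x\ne u$ and $\deg x\ge1$. If two contributing orientations agreed outside $j,j+1$, these positions would be joined by an undotted cup, contrary to $u_j\le u_{j+1}$. This proves the claim for $\ul uC_j$. The further factors only slide $c$, by \eqref{slide}.
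\end{proof}

\section{The graphical formula}
\subsection{Cores and ladders}
\begin{defi}
The following words are \emph{basic}. The diagram of each is a cup diagram with one extra piece, its \emph{core}.
\begin{enumerate}
\item[(B1)] $u{\oplus}$. Draw $C(u)$ followed by a ray, which must be labelled $\oplus$ and has degree $0$.
\item[(B2)] $u{+}0{+}^f$. Draw $C(u)$, a special cup, and $f$ rays. The special cup is labelled ${+}0$ in degree $0$ or $0{+}$ in degree $1$.
\item[(B3)] $u\,t\,v$, where $t$ is ${\oplus}{+}{-}$, ${+}0{-}$ or ${+}{-}{\ominus}$. Draw $C(uv)$ and insert a \emph{tripod} between $u$ and $v$. Its three legs carry any rearrangement of $t$, and its degree is the number of pairs of legs in increasing order.
\item[(B4)] ${+}{\ominus}v$ or $0{-}v$. Draw $C({+}v)$ and split its first strand at the top into two legs by a \emph{fork}. If $a$ is the label of that strand, let $(b,b')$ be $(a,\ominus)$ in the first case and $(0,-)$ in the second. The legs are labelled $(b,b')$, $(b',b)$, $(-b',-b)$ or $(-b,-b')$, in degrees $0,1,1,2$ respectively.
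\end{enumerate}
\end{defi}

A \emph{rung} joins two neighbouring strands. Its bottom labels $(a,b)$ must be distinct. Its top labels are either $(b,a)$, in degree $0$, or $(a,b)$, in degree $1$ if $a<b$ and in degree $-1$ if $a>b$. The \emph{ladder} moving a letter across a subword has one rung for each successive transposition.

\begin{defi}\label{diagram}
Let $y$ have exactly one special letter. The diagram of $y=0{+}^{n-1}$ consists of rays. Any other $y$ with $y_1\ge0$ has exactly one of the following forms, where $e,f\ge0$ and $m$ is a weakly increasing ordinary word.
\[
\begin{array}{c|l|l|l}
 &y&y^\circ&\text{ladders}\\ \hline
1&u\,{\oplus}\,m&u\,m\,{\oplus}&{\oplus}\text{ left across }m\\
2&u\,{\oplus}\,m\,{+}{-}\,v&u\,m\,{\oplus}{+}{-}\,v&{\oplus}\text{ left across }m\\
3&u\,{+}{-}\,m\,{\ominus}\,v&u\,{+}{-}{\ominus}\,m\,v&{\ominus}\text{ right across }m\\
4&{+}^{e+1}{\ominus}\,v&{+}{\ominus}\,{+}^e\,v&{\ominus}\text{ right across }{+}^e\\
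5&u\,{+}{-}^e\,0\,{+}^f{-}\,v&u\,{-}^e\,{+}0{-}\,{+}^f\,v&{+}\text{ left across }{-}^e,\ {-}\text{ right across }{+}^f\\
6&u\,{+}{-}^e\,0\,{+}^f&u\,{-}^e\,{+}0\,{+}^f&{+}\text{ left across }{-}^e\\
7&0\,{+}^f{-}\,v&0{-}\,{+}^f\,v&{-}\text{ right across }{+}^f
\end{array}
\]
Then $D(y)$ is the diagram of the basic word $y^\circ$ with the indicated ladders on top. If $y_1<0$, then $D(y)$ is $D(y\tau)$ with a dot on top of the first strand; this dot changes the sign of the label.
\end{defi}

To find the row, look for the nearest subword ${+}{-}$ to the right of $\oplus$ or to the left of $\ominus$. For the letter $0$, look for the nearest $+$ on its left and the nearest $-$ on its right.

An \emph{orientation} of $D(y)$ is a labelling obeying all the local rules. Its degree is the sum of the degrees of the cup diagram, the core and the rungs. Let $[y]$ be the sum of $q^{\deg}$ times the top word, over all orientations. Adding a rung at $i,i+1$ multiplies this sum by $C_i$, and adding the dot multiplies it by $\tau$.

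\begin{example}
For $y={+}{-}0{+}{-}$ we have $y^\circ={-}{+}0{-}{+}$, and $D(y)$ is
\begin{center}
\begin{tikzpicture}[thick,scale=.7]
\draw (1,0)--(1,-1); \fill (1,-.5) circle(3pt);
\draw (2,0) .. controls (2,-1) and (4,-1) .. (4,0);
\draw (3,1.3)--(3,-.75); \draw (5,0)--(5,-1);
\foreach \a in {1,4}{\draw (\a,0)--(\a+.5,.4)--(\a+1,0) (\a+.5,.4)--(\a+.5,.9) (\a,1.3)--(\a+.5,.9)--(\a+1,1.3);}
\foreach \a/\b in {1/+,2/-,3/0,4/+,5/-}{\node at (\a,1.7) {$\b$};}
\end{tikzpicture}
\end{center}
The tripod can be labelled ${+}0{-}$, $0{+}{-}$ or ${+}{-}0$. There are twelve orientations:
\[
[y]=c\otimes0\otimes c+q\,c_{0-}\otimes{+}\otimes c+q\,c\otimes{-}\otimes c_{+0}.
\]
\end{example}

\subsection{Self-duality}
Let $\iota^a_k$ insert the letter $a$ at position $k$. For a linear combination $E$ of ordinary words and $\epsilon=\pm1$,
\begin{align}
\iota^\oplus_j(E)\,C_{j-1}\cdots C_i&=\iota^\oplus_i(E)+q\sum_{i<k\le j}\iota^\oplus_k(EC_{k-2}\cdots C_i),\label{left}\\
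\iota^{2\epsilon}_j(E)\,C_j\cdots C_{i-1}&=\iota^{2\epsilon}_i(E)+q^{-\epsilon}\sum_{j\le k<i}\iota^{2\epsilon}_k(EC_k\cdots C_{i-2}).\label{right}
\end{align}
Indeed, the special letter either travels the whole way or stops at some position $k$, and the later factors act on ordinary letters. Indices decrease in \eqref{left} and increase in \eqref{right}, and empty products equal $1$. At $q=1$ both formulas also hold for $\iota^0$.

Let $T=T_t$ be the sum of the six labellings of a tripod, weighted by $q^{\deg}$.

\begin{lem}\label{move}
For an ordinary letter $a$ we have
\[
(T\otimes a)C_3C_2=(a\otimes T)C_1C_2=T\otimes a+a\otimes T.
\]
\end{lem}
\begin{proof}
This is Kuperberg's square relation. Rename the letters of $t$ as $3>2>1$; the letter $a$ is one of them. Then
\[
T=3\otimes c_{21}+q\,2\otimes c_{31}+q^2\,1\otimes c_{32}=c_{32}\otimes1+q\,c_{31}\otimes2+q^2c_{21}\otimes3.
\]
So $(T\otimes a)C_3$ and $(a\otimes T)C_1$ both equal $A\otimes B+qB\otimes A$, where $(A,B)$ is $(c_{31},c_{21})$, $(c_{32},c_{21})$ or $(c_{32},c_{31})$ for $a=1,2,3$ respectively. Applying $C_2$ to these eight terms gives $T\otimes a+a\otimes T$.
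\end{proof}

\begin{lem}\label{dual}
For every $y$, the element $[y]$ is self-dual.
\end{lem}
\begin{proof}
It suffices to treat the diagrams of basic words. Proposition \ref{LS} gives the following principle:
\begin{equation}\label{principle}
\text{if ${+}^r\otimes X$ is self-dual, then so is $\ul u\otimes X$ for every $u$ with $r$ letters.}
\end{equation}
This settles (B1), since ${+}^{n-1}{\oplus}$ is dominant. It also settles (B2), since
\[
{+}^r\otimes c_{+0}\otimes{+}^f=(0{+}^{n-1})C_1\cdots C_{r+1}.
\]

For (B3), Lemma \ref{move} lets us move a tripod past ordinary letters, in either direction, without losing self-duality. By \eqref{principle} it is therefore enough to treat $T\otimes{+}^r$ or ${+}^r\otimes T$, where $r=n-3$. Put $K_i=C_iC_{i+1}C_i-C_i$. This element kills words with a repeated letter among positions $i,i+1,i+2$, and sends a strictly increasing triple there to $T$. Hence
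\begin{align*}
T_{+0-}\otimes{+}^r&=(0{+}^{r+2})\,C_0K_1,\\
{+}^r\otimes T_{\oplus+-}&=(\ul{{+}^r{-}{+}}\otimes{\oplus})\,K_{r+1},\\
T_{+-\ominus}\otimes{+}^r&=({-}{+}^{r+1}{\oplus})\,C_{n-1}\cdots C_1\,\tau K_1.
\end{align*}
In each line only one word survives the last factor; in the third line use \eqref{left}. The right hand sides are self-dual.

For the first case of (B4), put $E=\ul{{+}v}$ and apply \eqref{left} to $(E\otimes{\oplus})C_{n-1}\cdots C_1$. The terms with $k\ge3$ begin with $c$, so they are killed by $\tau C_1$. We obtain
\begin{equation}\label{fork}
(E\otimes{\oplus})C_{n-1}\cdots C_1\tau C_1=\iota_2^\ominus(E)+q\iota_1^\ominus(E)+q\iota_1^\oplus(E\tau)+q^2\iota_2^\oplus(E\tau),
\end{equation}
which is $[{+}{\ominus}v]$.

For the second case, let $\sigma$ delete the first letter and put $F=c_{0-}+q\,c_{+0}$. Then $[0{-}v]=F\otimes\sigma(\ul{{+}v})$. If $v$ has no minus, this equals $(0{+}^{n-1})C_0C_1$. Otherwise write $v={+}^g{-}v'$. We have $c_{+0}\tau C_1=F$, $c\,\tau C_1=0$ and $c_{0-}\tau C_1=q^{-1}F$, so $T_{+0-}\tau C_1=F\otimes\sigma(c)$. Sliding the cup by \eqref{slide} gives
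\[
(T_{+0-}\otimes\ul{{+}^gv'})\,\tau C_1\,C_3C_4\cdots C_{g+2}=F\otimes\sigma(\ul{{+}v}).
\]
The left hand side is self-dual by (B3).
\end{proof}

\subsection{The Kazhdan--Lusztig basis in terms of ladder diagrams}
\begin{thm}\label{main}
Let $y$ have exactly one special letter. Then $\ul y=[y]$, and different orientations of $D(y)$ have different top words.
\end{thm}
\begin{proof}
By Lemma \ref{dual} it suffices to show that every nonzero coefficient of $[y]$ is a single power $q^d$ with $d\geq 0$, and that $d=0$ occurs exactly for the word $y$. We may assume that $y$ belongs to a row of Definition \ref{diagram}. Let $i$ and $j$ be the positions of the special letter in $y$ and $y^\circ$.

\medskip\noindent\emph{Rows 1--4.} Let $y'$ be $y$ without its special letter, and put $E=\ul{y'}$. The basic diagrams of rows 1, 2 and 3 give
\[
\iota^\oplus_n(E),\qquad(\iota^\oplus_j+q\iota^\oplus_{j+1}+q^2\iota^\oplus_{j+2})(E),\qquad(\iota^\ominus_j+q\iota^\ominus_{j-1}+q^2\iota^\ominus_{j-2})(E).
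\]
That of row 4 gives the right hand side of \eqref{fork}. By \eqref{left} and \eqref{right}, the element $[y]$ in the four rows is
\begin{align*}
&\iota^\oplus_i(E)+q\sum_{i<k\le n}\iota^\oplus_k(EC_{k-2}\cdots C_i),\\
&\iota^\oplus_i(E)+q\sum_{i<k\le j}\iota^\oplus_k(EC_{k-2}\cdots C_i)+(q\iota^\oplus_{j+1}+q^2\iota^\oplus_{j+2})(EC_{j-1}\cdots C_i),\\
&\iota^\ominus_i(E)+q\sum_{j\le k<i}\iota^\ominus_k(EC_k\cdots C_{i-2})+(q\iota^\ominus_{j-1}+q^2\iota^\ominus_{j-2})(EC_{j-1}\cdots C_{i-2}),\\
&\iota^\ominus_i(E)+q\sum_{1\le k<i}\Bigl(\iota^\ominus_k(EC_k\cdots C_{i-2})+\iota^\oplus_k(E\tau C_k\cdots C_{i-2})\Bigr)+q^2\iota^\oplus_i(E\tau).
\end{align*}
In each nonempty product the first factor $C_l$ acts where $y'$, or $y'\tau$ respectively, is weakly increasing. So Lemma \ref{cap} applies. Each $\iota_k^a$ occurs at most once in a line, and all summands after the first have a positive power of $q$ in front. The claim follows.

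\medskip\noindent\emph{Rows 5--7, uniqueness.} We show that all coefficients of $[y]$ are $0$ or $1$ at $q=1$. Write $\iota_k=\iota_k^0$, and in rows 5 and 6 put $b=i-e-1$.

In row 5 the basic diagram gives $(\iota_{i-1}+\iota_i+\iota_{i+1})(\ul{u{-}^e{+}{-}{+}^fv})$. The ladders are $C_{i-2}\cdots C_b$ and $C_{i+1}\cdots C_{i+f}$, and they commute. Apply the right ladder first to the first summand, and the left ladder first to the other two. This only slides the small cup, and replaces the argument of $\iota$ by
\[
E_1=\ul{u{-}^e{+}^{f+1}{-}v}\qquad\text{and}\qquad E_2=\ul{u{+}{-}^{e+1}{+}^fv},
\]
respectively. Now \eqref{left} and \eqref{right} give
\[
[y]=\sum_{k=b}^{i-1}\iota_k(E_1C_{k-2}\cdots C_b)+\sum_{k=i}^{i+f+1}\iota_k(E_2C_k\cdots C_{i+f-1}).
\]
In row 6 the basic diagram gives $(\iota_{i-1}+\iota_i)(E_3)$ with $E_3=\ul{u{-}^e{+}^{f+1}}$. In row 7 it gives $(\iota_1+\iota_2)(E_4+E_4\tau)$ with $E_4=\ul{{+}^{f+1}v}$. In these two rows we get
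\[
[y]=\sum_{k=b}^{i}\iota_k(E_3C_{k-2}\cdots C_b),\qquad
[y]=\sum_{k=1}^{f+2}\iota_k\bigl((E_4+E_4\tau)C_k\cdots C_f\bigr).
\]
Lemma \ref{cap} applies to every nonempty product in these three formulas. The words coming from $E_4$ and from $E_4\tau$ have different numbers of minus signs modulo $2$. So no word occurs twice.

\medskip\noindent\emph{Rows 5--7, degrees.} One bottom edge of each rung comes from the core or from the previous rung; call it the \emph{carrier}. The other comes directly from the cup diagram; call it the \emph{side edge}. In a ladder going left, the side edges are the left bottom edges and have the letter $-$ in $y^\circ$. In a ladder going right, they are the right bottom edges and have the letter $+$ in $y^\circ$. All labels lie in $\{-,0,+\}$.

Fix an orientation. At a rung of degree $-1$ the left bottom label exceeds the right one. The label of its side edge is therefore opposite to the letter in $y^\circ$, so this edge belongs to a reversed cup. Charge the rung to that cup.

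No cup is charged twice. The right end of any cup is a minus in $y^\circ$, and the block ${-}^e$ lies to the left of the block ${+}^f$. So a cup with two side edges is a dotted cup inside ${-}^e$, and its ends are adjacent. If it were reversed and the rung at its right end had degree $-1$, the next rung would have bottom labels $(+,+)$, which is forbidden.

The total degree is thus the sum of three nonnegative numbers: the degree of the core, the number of rungs of degree $1$, and the number of uncharged reversed cups. Suppose it is zero. Then the core is labelled as in $y^\circ$. The first rung of a ladder going left has carrier $+$, hence side edge $-$. As it cannot have degree $1$, it swaps the labels, and the next carrier is again $+$. By induction every rung of this ladder swaps its labels. The same holds for a ladder going right, with the signs exchanged. So no cup is charged and none is reversed. This determines the orientation, and its top is $y$. Conversely, this labelling is an orientation of degree zero.
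\end{proof}

\begin{cor}\label{typeA}
The pair $(S_{a+b+c},\,S_a\times S_b\times S_c)$ is monomial if $\min(a,b,c)=1$, and its polynomials are given by Theorem \ref{main}.
\end{cor}
\begin{proof}
Apply Lemma \ref{res} to the rearrangements of ${\ominus}{-}^b{+}^c$, of ${-}^a0{+}^c$ or of ${-}^a{+}^b{\oplus}$.
\end{proof}

\section{Projectives and positive characteristic}
Let $J$ be as in Theorem A, and let $P(y)$ be the projective cover of $L(y)$ in $\mathcal O_0^{\mathfrak p}(\mathfrak{so}_{2n})$. By BGG reciprocity, $\dim\operatorname{Hom}(P(y),P(z))=\sum_xn_{x,y}(1)n_{x,z}(1)$. Theorem \ref{main} turns this into a count.

\begin{cor}
The dimension of $\operatorname{Hom}(P(y),P(z))$ is the number of orientations of the diagram obtained by gluing the mirror image of $D(z)$ on top of $D(y)$.
\end{cor}

We now recall two properties of the $p$-canonical basis ${}^p\ul H_w$ from \cite[\S4]{JW}. Its structure constants have nonnegative coefficients. Moreover, ${}^p\ul H_w-\ul H_w$ is a nonnegative combination of elements $\ul H_z$ with $z<w$ whose left and right descent sets contain those of $w$.

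It follows that $C_i$ and $K_i=\ul H_{s_is_{i+1}s_i}$ belong to this basis. It also follows that ${}^p\ul H_w$ maps to zero in $\N$ unless $w$ is a minimal coset representative. The remaining images form the basis ${}^p\ul y$, whose coefficients are the antispherical $p$-Kazhdan--Lusztig polynomials. The diagram automorphism $\tau$ permutes these elements.

\begin{thm}
If $y$ has exactly one special letter, then ${}^p\ul y=\ul y$ for every prime $p$.
\end{thm}
\begin{proof}
Call $y$ \emph{good} if ${}^p\ul y=\ul y$. Dominant words are good. Let $z$ be good, and let $h$ be a product of factors $C_i$, $K_i$, $\tau$. Then $\ul zh$ is a nonnegative combination of $p$-canonical basis elements. In particular, $\ul zh=\ul y$ implies that $y$ is good.

Definition \ref{diagram} and the proof of Lemma \ref{dual} construct every $\ul y$ from a dominant word by steps of this kind and by moves of a tripod. In such a move, Lemma \ref{move} gives $\ul zh=\ul z+\ul y$, where the tripods of $z$ and $y$ are one position apart. If $z$ is good, then ${}^p\ul y$ is $\ul y$ or $\ul y+\ul z$. In the second case $z$ would have both descents of the tripod in $y$, as well as those of its own tripod. It would then contain four strictly decreasing letters, although it has only three distinct letters. So $y$ is good.
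\end{proof}

Together with Theorem \ref{main}, this proves Theorem A.

\section{Classification of the monomial pairs}
\subsection{Three obstructions}
\begin{lem}\label{obstructions}
The polynomial $q+q^3$ occurs for each of the following pairs:
\begin{enumerate}
\item[(i)] $A_3$ with $J=\emptyset$;
\item[(ii)] $S_6$ with $W_J=S_2\times S_2\times S_2$;
\item[(iii)] $D_5$ with $S\setminus J$ the branch node.
\end{enumerate}
\end{lem}
\begin{proof}
We use the following observation. Suppose $z_j<z_{j+1}$, and no word $x$ occurring in $\ul z$ in degree one has $x_j>x_{j+1}$. Then $\ul zC_j=\ul{zs_j}$, since the product is self-dual and has no other term of degree at most zero.

(i) We have $(1234)C_2C_1C_3=c_{31}\otimes c_{42}+q\,c_{21}\otimes c_{43}=\ul{3142}$. Its words of degree one are $1342$, $3124$ and $2143$, so the observation applies with $j=2$. The words $1324$ and $1234$ have coefficients $q^2$ and $q^3$. Hence $n_{1324,\,3412}=q+q^3$.

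(ii) We have $({-}{-}00{+}{+})C_2C_1C_4C_5C_3=c_{0-}\otimes c\otimes c_{+0}$. Multiplying by $C_2C_4$ gives
\begin{align*}
\ul{0{+}{-}{+}{-}0}={}&0\otimes c\otimes c\otimes0+q\,({-})\otimes c_{+0}\otimes c\otimes0+q\,0\otimes c\otimes c_{0-}\otimes({+})\\
&+({-})\otimes\bigl(q\,c_{0-}\otimes c_{+0}+q^2c_{+0}\otimes c_{0-}\bigr)\otimes({+}).
\end{align*}
Its words of degree one are
\[
0{-}{+}{+}{-}0,\quad0{+}{-}{-}{+}0,\quad{-}{+}0{+}{-}0,\quad0{+}{-}0{-}{+},\quad{-}0{-}{+}0{+}.
\]
The observation applies with $j=3$. The words ${-}0{-}{+}0{+}$ and ${-}0{+}{-}0{+}$ have coefficients $q$ and $q^4$. Hence $n_{x,y}=q+q^3$ for $x={-}0{+}{-}0{+}$ and $y=0{+}{+}{-}{-}0$.

(iii) The dominant word is $00{+}{+}{+}$, and $(00{+}{+}{+})C_2C_3C_4=(0{+}{+})\otimes c_{+0}$. Acting on the first three letters with the Hecke algebra of $D_3$ shows that $\ul{0{-}{-}}\otimes c_{+0}$ is self-dual. By Theorem \ref{main}, $\ul{0{-}{-}}=F\otimes\sigma(c)$. Multiplying by $C_3$ gives
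\[
\ul{0{-}{+}{-}0}=(c_{0-}+q\,c_{+0})\otimes\bigl(c\otimes0+q\,c_{0-}\otimes({+})+q\,c_{+0}\otimes({+})\bigr).
\]
Its words of degree one are
\[
{-}0{+}{-}0,\quad{+}0{+}{-}0,\quad0{-}{-}{+}0,\quad0{-}0{-}{+},\quad0{-}{+}0{+}.
\]
The observation applies with $j=2$. The words $0{-}{+}0{+}$ and $0{+}{-}0{+}$ have coefficients $q$ and $q^4$. Hence $n_{x,y}=q+q^3$ for $x=0{+}{-}0{+}$ and $y=0{+}{-}{-}0$.
\end{proof}

\subsection{Proof of Theorem B}
The pairs in (a) are monomial by \cite{BC86}; see also \cite{BDFHN}. For (b) we use the result of \cite{BMS} that the antispherical polynomials (called type $q$ there) of every quasi-minuscule quotient of a Weyl group are zero or monic powers of $q$. Cases (c) and (d) are Corollary \ref{typeA} and Theorem \ref{main}.

Now let $J$ be outside the list. By Lemma \ref{res}, it suffices to find a parabolic subgroup $W_I$ and a $W_I$-orbit of one of the three types in Lemma \ref{obstructions}. Take $\lambda=\sum_{s\notin J}\omega_s$, call $(\lambda,\beta)$ the \emph{level} of a root $\beta$, and let $\ell$ be the level of the highest root. The case $\ell=1$ is (a).

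\medskip\noindent\emph{The case $\ell\ge3$.} The nilradical of $\mathfrak p$ is generated by the root spaces of level one. So every root of level $k\ge2$ is the sum of a root of level $k-1$ and a root of level one. We therefore find roots $\beta_1,\beta_2,\beta_3$ of level one such that $\beta_1+\beta_2$ and $\beta_1+\beta_2+\beta_3$ are roots. This means
\[
(\beta_1,\beta_2)=-1,\qquad(\beta_1,\beta_3)+(\beta_2,\beta_3)=-1.
\]
No two of the $\beta_i$ are opposite, so one of the last two scalar products is $-1$ and the other is $0$. Thus the $\beta_i$ are the simple roots of a subsystem $A_3$, on which $\lambda$ is regular.

This subsystem contains all roots in its span, since no simply laced root system of rank three is larger. It is therefore conjugate to a standard parabolic subsystem, and we obtain an orbit of type (i).

\medskip\noindent\emph{The case $\ell=2$ in type $A$.} Here $W_J=S_a\times S_b\times S_c$, and $a,b,c\ge2$ because (c) fails. Some rearrangement of ${-}^a0^b{+}^c$ begins with ${-}{-}00{+}{+}$. Permuting its first six letters gives an orbit of type (ii).

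\medskip\noindent\emph{The case $\ell=2$ in type $D_n$.} As (d) fails, $\lambda=0^m{+}^{n-m}$ with $2\le m\le n-2$. As (b) fails, $n-m\ge3$. Some word in the orbit begins with $00{+}{+}{+}$, and the action of $D_5$ on its first five letters gives an orbit of type (iii).

\medskip\noindent\emph{The case $\ell=2$ in type $E$.} We use Bourbaki's numbering. Apart from the highest roots, the weights with $\ell=2$ are
\[
E_6:\ \omega_1+\omega_6,\ \omega_3,\ \omega_5;\qquad E_7:\ \omega_6,\ \omega_2;\qquad E_8:\ \omega_1.
\]
The first weight listed for each group is a vector of square length $4$ in the root lattice. These vectors form a single $W$-orbit, of size $270$, $756$ and $2160$ respectively. The orbit thus contains the vector $(-1,-1,0,0,1,1)$ of a parabolic subsystem $A_5$, which gives type (ii).

In $E_6$ we have $\omega_5s_5s_6=\omega_4-\omega_6$. Its restriction to $D_5=\{1,\dots,5\}$ is the fundamental weight of the branch node, which gives type (iii). The weight $\omega_3$ is symmetric to $\omega_5$.

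Finally, in $E_7$ we have $\omega_2s_2s_4s_5s_6s_7=\omega_3-\omega_7$. This restricts to the weight $\omega_3$ of $E_6$, which has just been treated. \qed

\end{document}
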